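# A short proof of the spline characterization of the Radon–Nikodým property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passenbrunner proved that almost everywhere convergence of $L^1$-bounded martingale spline sequences characterizes the Radon–Nikodým property exactly when the knots accumulate on a set of positive measure. The core of his proof is a long construction of a bounded sequence with separated increments. We give an elementary construction of about one page with the same quantitative conclusion, for every spline order and every interval filtration.

## 1. Introduction

### Setting

Fix an integer $k\ge1$ and an *interval filtration* $(\mathcal F_n)_{n\ge0}$. This is an increasing sequence of $\sigma$-algebras, each generated by a partition of $[0,1]$ into finitely many intervals of positive length, called *atoms*. The endpoints of the atoms are the *knots*. Let $V$ be the set of accumulation points of the set of all knots, and write $|\cdot|$ for Lebesgue measure.

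Let $S_n$ be the space of functions in $C^{k-2}[0,1]$ that are polynomials of degree less than $k$ on each atom of $\mathcal F_n$. For $k=1$ no continuity is required. If $(e_i)$ is an orthonormal basis of $S_n\subset L^2[0,1]$, the orthogonal projection onto $S_n$ is

$$P_nf(t)=\int_0^1K_n(t,s)f(s)\,ds,\qquad K_n(t,s)=\sum_ie_i(t)e_i(s).$$

For a Banach space $X$, the same formula projects the Bochner space $L^1_X$ onto $S_n(X)=S_n\otimes X$. We have $P_mP_n=P_m$ for $m\le n$.

A *spline martingale* (or $k$-martingale spline sequence) adapted to $(\mathcal F_n)$ is a sequence $(f_n)$ in $L^1_X$ with $P_nf_{n+1}=f_n$ for all $n$. The space $X$ has the *martingale spline convergence property* (MSCP) for $((\mathcal F_n),k)$ if every such sequence that is bounded in $L^1_X$ converges almost everywhere. We write RNP for the Radon–Nikodým property.

### The theorems

The following results are due to Passenbrunner [7, Theorems 1.8 and 1.10].

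**Theorem 1.** *The MSCP for $((\mathcal F_n),k)$ characterizes the RNP if and only if $|V|>0$. More precisely:*

*(a) If $|V|>0$, then $X$ has the MSCP if and only if it has the RNP. If $X$ fails the RNP, some uniformly bounded spline martingale adapted to $(\mathcal F_n)$ diverges almost everywhere on $V$.*

*(b) If $|V|=0$, every Banach space has the MSCP.*

**Theorem 2.** *Suppose that $X$ fails the RNP. There is $\delta>0$, depending only on $X$, with the following property. For every $\eta\in(0,1)$ there are integers $1\le m_0<m_1<\cdots$, functions $f_j\in S_{m_j}(X)$ with $\|f_j\|_\infty\le1+\eta$, and measurable sets $E_j\subset V$ such that, for all $j\ge1$,*

$$P_{m_{j-1}}f_j=f_{j-1},\qquad |E_j|\ge(1-2^{-j}\eta)|V|,\qquad \|f_j(t)-f_{j-1}(t)\|\ge\delta\quad(t\in E_j).$$

### Previous work

The martingale characterization of the RNP is classical [2]. Müller and Passenbrunner [6] proved the convergence assertions in Theorem 1, building on Shadrin [11] and Passenbrunner–Shadrin [9]. The contribution of [7] is the converse direction, which rests on Theorem 2. I know of no other proof of it. The later extension to tensor product splines [8] deduces its converse direction from [7].

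The proof of Theorem 2 occupies most of [7]. It builds increments whose first $k$ moments vanish exactly on every atom. A stopping-time construction, with a hierarchy of parameters, produces mean zero. The higher moments are then removed on reserved subintervals by inverting a matrix, whose invertibility comes from a determinant identity. The induction tracks representations with nonnegative B-spline coefficients. It also distinguishes a family of atoms on which the current spline is constant, and needs a second construction for the other atoms.

### What is new

The proof of Theorem 2 below uses none of these devices. It rests on two observations.

1. **One projection replaces all the moment conditions.** For any spline $v$, the increment $v-P_mv$ is annihilated by $P_m$. So it suffices to make $P_mv$ small. This is easy, because $P_m$ is a fixed operator of finite rank.
2. **The induction needs to track only one number**, the maximal distance of the values of the spline from a convex nondentable set. The correction $P_mv$ may destroy local constancy, but it hardly changes this number. A single step therefore applies to every spline, with no case distinction.

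Other ingredients are borrowed. Splitting intervals according to convex combinations, with summable errors, is the classical method of Maynard [5] and Huff [4]; see [3, Section 3] for a recent account. Sums of B-splines as cutoffs, and cancellation on short intervals, also appear in [7]. One-sided accumulation points are discarded as in [6].

## 2. Proof of Theorem 2

We use only two textbook facts.

**(A) B-splines** [10, Chapter 4]. The space $S_n$ has a basis of nonnegative functions with sum $1$. The support of each is the closure of a union of at most $k$ consecutive atoms of $\mathcal F_n$.

**(B) Dentability** ([1], [4]; see [2, Section V.3]). If $X$ fails the RNP, there are a nonempty bounded convex set $C\subset X$ and $\delta>0$ such that

$$x\in\overline{\operatorname{conv}}\,\{z\in C:\|z-x\|\ge2\delta\}\qquad\text{for every }x\in C.$$

Fix such $C$ and $\delta$. After translating and rescaling, we may assume that $0\in C$ and $\operatorname{diam}C\le1$. For a bounded function $f:[0,1]\to X$, put

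$$\rho(f)=\sup_{t\in[0,1]}\operatorname{dist}(f(t),C).$$

**Lemma 3.** *Let $J\subset[0,1]$ be an interval and let $\gamma>0$. For every sufficiently large $n$ there is $\varphi\in S_n$ with $0\le\varphi\le\mathbf 1_J$ and $\|\varphi-\mathbf 1_{J\cap V}\|_1<\gamma$.*

*Proof.* Choose an open set $U\subset\mathbb R$ with $V\cap\operatorname{int}J\subset U\subset J$ and $|U\setminus V|<\gamma$. Let $\varphi_n$ be the sum of those B-splines of $S_n$ whose support lies in $U$. Then $0\le\varphi_n\le\mathbf 1_U$, so

$$\|\varphi_n-\mathbf 1_{J\cap V}\|_1\le|U\setminus V|+\int_{U\cap V}(1-\varphi_n).$$

Apart from the countably many endpoints of components of $\mathbb R\setminus V$, every $t\in U\cap V$ is a limit of knots from both sides. For such $t$ and all large $n$, the component of $U$ containing $t$ has at least $k$ knots of $\mathcal F_n$ on each side of $t$. Hence $\varphi_n(t)=1$ by (A). The integral therefore tends to $0$ by dominated convergence. ∎

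**Lemma 4.** *Let $f\in S_m(X)$ and $\varepsilon>0$. There are $n>m$ and $g\in S_n(X)$ such that*

$$P_mg=f,\qquad\rho(g)\le\rho(f)+\varepsilon,\qquad\big|\{t\in V:\|g(t)-f(t)\|<\delta\}\big|\le\varepsilon.$$

*Proof.* Put $K=K_m$ and $M=\sup|K|<\infty$, and let $\gamma>0$. Cut the atoms of $\mathcal F_m$ into finitely many intervals $I$, and pick points $s_I\in I$. Since $f$ and the functions $e_i$ defining $K$ are polynomials on each atom, we can take the intervals so short that

$$\|f(s)-f(s_I)\|\le\gamma,\qquad|K(t,s)-K(t,s_I)|\le\gamma\qquad(s\in I,\ t\in[0,1]).$$

Choose $x_I\in C$ within distance $\rho(f)+\gamma$ of $f(s_I)$. Then

$$\|f(t)-x_I\|\le\rho(f)+2\gamma\qquad(t\in I).\tag{1}$$

*A simple function with small projection.* For each $I$, fact (B) gives points $z_1,\dots,z_r\in C$ and weights $\alpha_i>0$ with sum $1$ such that

$$\|z_i-x_I\|\ge2\delta,\qquad\Big\|\sum_i\alpha_i(z_i-x_I)\Big\|\le\gamma.$$

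Since $t\mapsto|[0,t]\cap V|$ is continuous, we can cut $I$ into intervals $J_1,\dots,J_r$ with $|J_i\cap V|=\alpha_i|I\cap V|$. Put $y_{J_i}=z_i-x_I$.

The intervals $J$ obtained from all the $I$ form a finite partition of $[0,1]$. Define

$$u=\sum_J\mathbf 1_{J\cap V}\,y_J.$$

Then $\|u(t)\|\le1$ everywhere, $\|u(t)\|\ge2\delta$ on $V$, and $\|\int_Iu\|\le\gamma|I|$ for each $I$. From

$$P_mu(t)=\sum_I\Big(K(t,s_I)\int_Iu(s)\,ds+\int_I\big(K(t,s)-K(t,s_I)\big)u(s)\,ds\Big)$$

we get $\|P_mu\|_\infty\le(M+1)\gamma$.

*Passing to a spline.* By Lemma 3, for some $n>m$ there are $\varphi_J\in S_n$ with $0\le\varphi_J\le\mathbf 1_J$ such that

$$v=\sum_J\varphi_J\,y_J\qquad\text{satisfies}\qquad\|v-u\|_1\le\gamma.$$

Consequently

$$\|P_mv\|_\infty\le\|P_mu\|_\infty+M\|v-u\|_1\le(2M+1)\gamma.\tag{2}$$

Set

$$g=f+v-P_mv\in S_n(X).$$

*Verification.* Clearly $P_mg=f$.

For $t\in J\subset I$, the point $x_I+v(t)=x_I+\varphi_J(t)y_J$ lies on the segment from $x_I$ to $x_I+y_J$, and hence in $C$. By (1) and (2),

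$$\operatorname{dist}(g(t),C)\le\|f(t)-x_I\|+\|P_mv(t)\|\le\rho(f)+(2M+3)\gamma.$$

Finally, if $t\in V$ and $\|g(t)-f(t)\|<\delta$, then $\|g(t)-f(t)-u(t)\|>\delta$. By Markov's inequality and (2), the set of such $t$ has measure at most

$$\frac{\|g-f-u\|_1}{\delta}\le\frac{\|v-u\|_1+\|P_mv\|_1}{\delta}\le\frac{(2M+2)\gamma}{\delta}.$$

As $M$ does not depend on $\gamma$, any sufficiently small $\gamma$ proves the lemma. ∎

**Proof of Theorem 2.** If $|V|=0$, take $m_j=j+1$, $f_j=0$ and $E_j=\varnothing$.

Otherwise start with $m_0=1$ and $f_0=0$. Given $f_{j-1}\in S_{m_{j-1}}(X)$, apply Lemma 4 with $\varepsilon=2^{-j}\eta|V|$ to obtain $m_j$ and $f_j$. Put

$$E_j=\{t\in V:\|f_j(t)-f_{j-1}(t)\|\ge\delta\}.$$

Then $P_{m_{j-1}}f_j=f_{j-1}$ and $|E_j|\ge(1-2^{-j}\eta)|V|$. Moreover $\rho(f_j)\le\sum_{i\ge1}2^{-i}\eta|V|\le\eta$. Since $C$ lies in the closed unit ball, $\|f_j\|_\infty\le1+\eta$. ∎

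## 3. Deduction of Theorem 1

Here we use two earlier published theorems, both also taken as known in [7]. Neither was used in Section 2.

**(C) Shadrin's theorem** [11]. The norm of $P_n$ on $L^\infty$ is at most a constant $c_k$ depending only on $k$. Equivalently, $\int_0^1|K_n(t,s)|\,ds\le c_k$ for all $n$ and $t$. Since $K_n$ is symmetric, $P_n$ then has norm at most $c_k$ on $L^p_X$ for $1\le p\le\infty$.

**(D) The spline convergence theorem** [6, Theorem 1.1]. If $X$ has the RNP, every $L^1_X$-bounded spline martingale converges almost everywhere to a function in $L^1_X$.

In [6], (D) is stated for $k\ge2$ with knots added one at a time. General interval filtrations reduce to this case by inserting the intermediate projections, which stay bounded by (C); see also [8]. For $k=1$, (D) is the classical martingale convergence theorem [2, Section V.2].

**Proof of Theorem 1(a).** The RNP implies the MSCP by (D).

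Suppose that $X$ fails the RNP, and apply Theorem 2 with $\eta=1/2$. Put $h_n=P_nf_j$, where $j$ is any index with $m_j\ge n$. This does not depend on $j$, because $P_nf_{j+1}=P_nP_{m_j}f_{j+1}=P_nf_j$. We have $P_nh_{n+1}=h_n$ and $h_{m_j}=f_j$, and (C) gives $\|h_n\|_\infty\le2c_k$.

Since $\sum_j|V\setminus E_j|<\infty$, almost every $t\in V$ lies in all but finitely many $E_j$. At every such point, $(h_n(t))$ diverges. As $|V|>0$, the space $X$ fails the MSCP. ∎

Part (b) is simply quoted from [6] in [7], and could be quoted here too. Since it is not literally contained in statement (D), we derive it from the scalar case of (D) for completeness.

**Proof of Theorem 1(b).** Let $(f_n)$ be an $L^1_X$-bounded spline martingale. If $|V|=0$, the closure of the set of knots is null. So it suffices to prove convergence at each point $t$ of an open interval $J\subset[0,1]$ that contains no knots. For $N\ge n$ we have

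$$f_n(t)=\int_0^1K_n(t,s)f_N(s)\,ds.\tag{3}$$

If $k=1$, let $A_n$ be the atom of $\mathcal F_n$ containing $J$, and put $a_n=|A_n|f_n(t)=\int_{A_n}f_N$. The $A_n$ decrease, so $\sum_{n<N}\|a_n-a_{n+1}\|\le\|f_N\|_1$. Thus $(a_n)$ converges. Since $\lim|A_n|\ge|J|>0$, so does $(f_n(t))$.

Let $k\ge2$. For each $s$, the sequence $(K_n(\cdot,s))_n$ is a real spline martingale, with $L^1$-norms at most $c_k$ by (C). By (D) it converges almost everywhere. On $J$ its terms are polynomials of degree less than $k$. Hence it converges at $t$, by Lagrange interpolation. Also $\sup_{n,s}|K_n(t,s)|<\infty$, by the equivalence of norms on these polynomials.

Let $\mu$ be a weak$^*$ limit in $C[0,1]^*$ of a subsequence of the measures $\|f_N(s)\|\,ds$. The kernels are continuous, so (3) gives

$$\|f_n(t)-f_m(t)\|\le\int_{[0,1]}|K_n(t,s)-K_m(t,s)|\,d\mu(s).$$

The right side tends to $0$ as $m,n\to\infty$, by dominated convergence. ∎

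Since some Banach spaces, such as $c_0$, fail the RNP, (a) and (b) give the first sentence of Theorem 1.

The remaining characterization in [7] also follows.

**Corollary 5** ([7, Theorem 1.9]). *Fix $k\ge1$ and $1<p<\infty$. The following are equivalent, where the spline martingales range over all interval filtrations.*

1. *$X$ has the RNP.*
2. *Every $L^1_X$-bounded spline martingale converges almost everywhere.*
3. *Every uniformly integrable $X$-valued spline martingale converges almost everywhere and in $L^1_X$.*
4. *Every $L^p_X$-bounded spline martingale converges almost everywhere and in $L^p_X$.*

*Proof.* The implication 1⇒2 is (D), and 2⇒3 is Vitali's convergence theorem. The implication 4⇒1 follows from Theorem 1(a) for the dyadic filtration.

For 3⇒4, an $L^p_X$-bounded spline martingale $(f_n)$ is uniformly integrable. It therefore converges almost everywhere and in $L^1_X$ to some $f$. Then $f_n=P_nf$, and $f\in L^p_X$ by Fatou's lemma. For each measurable set $A$, the sequence $(P_n\mathbf 1_A)$ converges in $L^2$ and is uniformly bounded by (C), so it converges in $L^p$. By (C) and the density of simple functions, $(P_nf)$ converges in $L^p_X$. ∎
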